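# Holographic Subregion Complexity of a Wide Strip in Einstein-Born-Infeld Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the holographic subregion complexity of a wide strip after a thin-shell quench by proving matching upper and lower bounds on the maximal volume. In Einstein-Born-Infeld theory with boundary dimension $d\ge3$, we obtain it for every subextremal charge, up to an error logarithmic in the width. Linear growth is never washed out. Its rate is that of the global maximal slice minus an explicit edge term, and it ends in a jump. In a three-dimensional bulk, any nonzero charge gives linear growth and a jump. The neutral complexity instead follows a parabola and then collapses within a time exponentially short in the width.

## 1 Introduction

The CV conjecture relates the complexity of a holographic state to the volume of a maximal bulk slice [1]. For a subregion $\mathcal A$, the slice is bounded by $\mathcal A$ and its HRT surface $\gamma_{\mathcal A}$ [2].

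The evolution of this volume under a quench was first computed in [3], with a slice independent of the coordinate $x$ across the strip. Ling, Liu and Zhang [4] extended the computation to Einstein-Born-Infeld theory. They found numerically that a large charge raises the maximum of the complexity. In three bulk dimensions it also makes the evolution discontinuous and removes the linear stage. They asked whether that stage returns as the width $l\to\infty$.

With the same ansatz, [5] derived a linear stage whose rate stays below the global rate of [6] even at infinite width. Auzzi et al. [7] then showed that the ansatz is not extremal. They solved the full problem numerically in neutral AdS$_3$ for $l\le6z_h$ and left larger widths open. The ansatz is still used for estimates [8]. For boundary states and thermofield doubles, [9, 10] argued that a large region grows at the global rate per unit volume. As noted in [10], that argument fixes neither the endpoint effects nor the approach to the linear regime.

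Here we solve the large-width problem without an ansatz for the slice.

- For $d\ge3$ we prove $C=\frac l2\mathcal V(t)-\sigma t+O(\log l)$ until saturation, where $\mathcal V$ is the global volume density and $\sigma$ is an explicit integral. The leading term is the one suggested by [9, 10]. The formula corrects the rate of [5] and supplies the transient and the edge term.
- We prove that the charge lowers the maximum of a wide strip, opposite to the trend in [4].
- For neutral AdS$_3$ we obtain the whole large-$l$ curve, including its collapse. It differs from the linear law of [9] for boundary states and from the late-time approximation of [7].

Our upper bounds are Lorentzian flows in the sense of [11], and the edge term uses the Modica–Mortola inequality [12]. The critical HRT surfaces and the saturation time are known from [13, 14]. We rederive them because we need uniform error estimates.

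Section 2 gives the background and two general bounds. Section 3 derives the evolution, and Section 4 concludes.

## 2 The Setup

### 2.1 Einstein-Born-Infeld Theory

We take the geometry of [4] with vanishing shell thickness, and write $n=d-1$:

$$ds^2=\frac{-f\,dv^2-2\,dv\,dz+dx^2+d\vec y^{\,2}}{z^2},\qquad f=\begin{cases}1,&v<0,\\ h(z),&v>0.\end{cases}\tag{1}$$

Put $h=1-g$, $g=z^dG(z)$ and $\rho=-G'$. For $d\ge3$, differentiating the hypergeometric expression in [4] gives $G(0)=M$ and

$$\rho=\frac{2(d-2)Q^2z^{d-3}}{1+\sqrt{1+\kappa^2z^{2n}}},\qquad \kappa^2=\tfrac12n(d-2)b^2Q^2,\tag{2}$$

where $b$ is the inverse Born-Infeld parameter. For $d=2$ we use $G=M-Q^2\log z$, as in [4]. The charge is subextremal, so the horizon $z_h$ is a simple zero of $h$.

In all cases $\rho\ge0$ and $z^{d+1}\rho$ is nondecreasing. With $N=-h/z^d$, it follows that

$$z^{d+1}N'=d-z^{d+1}\rho\qquad\text{and}\qquad zN'+dN=-z^{1-d}h'\tag{3}$$

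are both nonincreasing. Thus $-h$ is concave in $z^d$, and the trapped region $h<0$ is a single interval. On it, $zN'/N$ falls from $+\infty$ with negative derivative as long as it is nonnegative. Once negative, it stays negative.

For $0\le J<z_h^{-n}$ let $\Psi_J=-h\,(z^{-2n}-J^2)$. Maximizing over the trapped region, with $z^nJ<1$ in the last case, we define

$$\Gamma=\max\frac{\sqrt{-h}}{z^d},\qquad v_E=z_h^n\max\frac{\sqrt{-h}}{z^n},\qquad E_J^2=\max\Psi_J .\tag{4}$$

The maxima occur where $zN'/N$ equals $d$, $d-2$ and $2n/(1-J^2z^{2n})-d$, respectively. Each is therefore a unique, nondegenerate critical point. We call them $z_V$, $z_m$ and $\zeta(J)$, so that $z_V<z_m=\zeta(0)$ and $\zeta\le z_m$. The one exception is $d=2$, $Q=0$, where $z_m=\infty$. It is treated in Section 3.4.

In derivations we set $z_h=1$. The letters $K$ and $c$ denote large and small positive constants, which may change from line to line. These, and all $O(\cdot)$ terms, depend on $d,M,Q,b$ but not on $l$ or $t$. We take $t\ge1$ and $l$ large.

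We will need two inequalities, the first known from [14]:

$$v_E^2<v_B^2:=\frac{|h'(1)|}{2n},\qquad E_J>v_E(1-J)\quad(0<J<1).\tag{5}$$

To prove them, let $y=z^{2n}$. On $[1,y_m]$ the function $-h$ is increasing and concave in $z^d$, hence concave in $y$. Its chord gives $-h\ge v_E^2\,y_m(y-1)/(y_m-1)$. The slope at $y=1$ yields the first inequality. For the second, evaluate $\Psi_J$ at $y=\min(1/J,y_m)$.

### 2.2 Entanglement and complexity for a strip

#### 2.2.1 Holographic Entanglement Entropy

The strip is $|x|\le l/2$ at time $t$. As in [3–5, 13], $\gamma_{\mathcal A}$ is the surface of least area among the connected extremal surfaces with the symmetries of the strip. Areas and volumes are taken per unit transverse area.

Let $z_t$ be the tip and $J=z_t^{-n}$. Parametrize the half $x>0$ so that the area element is $z^{-2n}d\lambda$. For $v>0$ the first integrals are

$$\dot x=J,\qquad \dot z^2=E^2-\Psi_J,\qquad \dot v=-\frac{E+\dot z}{h}=\frac{z^{-2n}-J^2}{E-\dot z},\tag{6}$$

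and they imply

$$\ddot v=nz^{-2n-1}+\tfrac12h'\dot v^2 .\tag{7}$$

Hence $v$ increases away from the tip, and we may write the surface as $\tilde z(v),\tilde x(v)$.

If the tip lies in $v\ge0$, then $E=0$ and the surface is *static*. It reaches the boundary only if $z_t<1$. Otherwise its vacuum part lies at constant $v+z$ and meets the shell at some $(z_c,x_c)$. Continuity of $\dot v$ gives, just after the shell,

$$\dot v=\sqrt{z_c^{-2n}-J^2},\qquad E=\tfrac12g(z_c)\,\dot v,\qquad \dot z=-\left(1-\tfrac12g(z_c)\right)\dot v .\tag{8}$$

#### 2.2.2 Holographic Subregion Complexity

A spacelike hypersurface is transverse to the null direction $\partial_z$. One bounded by $\gamma_{\mathcal A}$ and the cutoff $z=\epsilon$ is therefore a graph $z=Z(v,x)$ over $|x|\le\tilde x(v)$. With the normalization of [4],

$$V=\sup_Z\int\mathcal L\,dv\,dx,\qquad \mathcal L=Z^{-d}\sqrt{-f-2Z_v-Z_x^2},\qquad C=\frac{V-V_{AdS}}2,\tag{9}$$

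where $V_{AdS}=l\epsilon^{-n}/n-O(l^{2-d})$. Dependence on $\vec y$ would only lower $\mathcal L$.

We also admit null pieces, which carry no volume, so the supremum runs over achronal Lipschitz hypersurfaces. Our upper bounds are pointwise inequalities between forms, and they extend to such pieces by continuity.

**Upper bound.** For any $\mu>0$, the arithmetic-geometric mean inequality gives

$$\mathcal L\le\frac12\left(\frac{Z^{-2d}}\mu-f\mu\right)-\mu Z_v-\frac\mu2Z_x^2 .\tag{10}$$

For $v>0$ the first term is a constant $P$ if we choose

$$\mu_P(z)=\frac{z^{-d}}{p+R},\qquad p=Pz^d,\qquad R=\sqrt{p^2+h}.\tag{11}$$

This is defined for all $z$ when $P\ge\Gamma$. For $v<0$ we take $\mu=z^{-d}$, and the first term vanishes.

Since $g\ge2\sqrt{g-1}$, we have $G(z_V)\ge2\Gamma$. Wherever $g=2$ we have $G\le2\Gamma$, strictly except at $z_V$. So there is a first $z_*\ge z_V$ with $G(z_*)=2\Gamma$, and $g<2$ for $z<z_*$.

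Choose $z_s\le z_*$ and set $P=G(z_s)/2\ge\Gamma$. We have $R^2-(1-p)^2=2p-g$, and $G$ is nonincreasing. Therefore $\mu_P\ge z^{-d}$ for $z<z_s$, and $\mu_P\le z^{-d}$ for $z>z_s$. The function $w$ defined by $w'=-\mu_P$ and $w(z_s)=z_s^{-n}/n$ then satisfies $w\ge z^{-n}/n$ everywhere.

Now (10) gives $\mathcal L\le\partial_v(Z^{-n}/n)$ before the shell and $\mathcal L\le\partial_v(Pv+w(Z))$ after it. Integrate at fixed $x$. The mismatch at the shell is nonpositive, so

$$C\le\frac l2\left[Pt+\int_0^{z_s}(\mu_P-z^{-d})\,dz\right]-P\int_0^{l/2}\max(\tilde v(x),0)\,dx+O(l^{2-d}).\tag{12}$$

**The global slice.** Consider the $x$-independent slice $\mathcal S$, written $z=\bar z(v)$, that crosses the shell at $z_s$ with $\bar z_v=-1$ before it and $\bar z_v=-R(p+R)$ after it. It saturates (10) and has no mismatch at the shell, so it is the global maximal slice. It reaches the boundary at

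$$t=\int_0^{z_s}\frac{dz}{R(p+R)},\tag{13}$$

which increases from $0$ to $\infty$ as $z_s\to z_*$. Its vacuum-subtracted volume density is

$$\mathcal V(t)=Pt+\int_0^{z_s}(\mu_P-z^{-d})\,dz,\qquad \frac{d\mathcal V}{dt}=P.\tag{14}$$

Since $R^2\ge c[(z-z_V)^2+P-\Gamma]$ near $z_V$, we have $P-\Gamma=O(e^{-ct})$. Hence $\mathcal V=\Gamma t+\mathcal V_0+O(e^{-ct})$, where $\mathcal V_0=\int_0^{z_*}(\mu_\Gamma-z^{-d})dz$. For $Q=0$ this gives $\mathcal V=Mt/2$, as in [6].

**Lower bound.** Extend the slice $z=\tilde z(v)$ to all $x$, and beyond the tip at constant $v+z$ with $\tilde x=0$. Let $\mathcal B_0$ be its part outside $\gamma_{\mathcal A}$, namely $|x|\ge\tilde x$. For a closed achronal set $\mathcal B\supset\mathcal B_0$, define

$$F=\left(I^+(\mathcal S)\cup I^+(\mathcal B)\right)\setminus\overline{I^-(\mathcal B)} .$$

This is a future set, and the boundary of a future set is an achronal Lipschitz hypersurface without edge ([15], Proposition 6.3.1). By construction, $\partial F$ contains $\mathcal B$ and every point of $\mathcal S$ outside $\overline{I^\pm(\mathcal B)}$. We shift $\mathcal S$ in time by $O(\epsilon^d)$ so that it meets the extended slice at the cutoff. Then $\partial F\setminus\mathcal B_0$ is admissible in (9).

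The metric is conformal to a product. A causal curve therefore has $|\Delta x|\le\tau$, where $\tau=\int\sqrt{f\,dv^2+2\,dv\,dz}$. With $\mathcal B=\mathcal B_0$, the admissible surface contains, over each point $q$ of the curve $\bar z$, the interval

$$|x|<x_*(q)=\inf\,[\tilde x(q')-\tau].\tag{15}$$

The infimum is over causal curves in the $(v,z)$ plane that join $q$ to a point $q'$ of $\tilde z$.

Near the boundary, both curves have static time $v+\int_0^z dz/h=t+O(z^d)$, and $\tilde x=l/2-O(z^d)$. So $l/2-x_*=O(z^d)$, and the volume of $\mathcal S$ lost there is $O(1)$.

## 3 Holographic Subregion Complexity in Einstein-Born-Infeld Theory

### 3.1 The HRT surface of a wide strip

Write $\Delta x=l/2-x_c$. We call a shell-crossing surface a *wall* if $l/K\le z_t\le Kl$ and $\Delta x\le KJt$. We will show that $\gamma_{\mathcal A}$ is always a wall or static. It is a wall for $t<t_s-K\log l$ and static for $t>t_s+K\log l$, where

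$$t_s=\frac{l}{2v_E}.$$

**Returning trajectories.** By (6), a trajectory with $\dot z>0$ at $z>\zeta$ hits the singularity or has $v\to\infty$ at the inner horizon. The latter also happens to one that starts beyond the inner horizon with $E\le0$.

A surface that reaches the boundary therefore has $E>0$. Either $z$ decreases from the shell on, or it first increases to a turning point below $\zeta$. The second case requires $g(z_c)>2$, so that $\dot v\le2E$ while $z$ increases.

If $z_c>\zeta$, the trajectory must pass over the barrier, so $z_c^{-n}>E>E_J>v_E(1-z_c^{-n})$. Hence $z\le K$ throughout $v\ge0$. Also $t\ge1$ forces $z_c\ge c$, so $J$ and $E$ are bounded.

Fix a small $\eta$. For $J\le1-\eta$, (8) gives $E\ge c$ when $z_c\le\zeta$, and otherwise $E>E_J\ge c$. So $\dot v$ is bounded away from the boundary. The maximum of $\Psi_J$ is nondegenerate, so $\int dz/|\dot z|$ diverges only logarithmically there. This gives

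$$|E-E_J|\le Ke^{-ct},\qquad \Delta v\big(|\tilde z-\zeta|>r\big)\le K(1+|\log r|).\tag{16}$$

The time counted in the second estimate lies at the two ends of $[0,t]$. The same estimate holds for $\bar z$ and $z_V$.

**Area.** Let $A$ be half the area minus $\int_\epsilon^1z^{-n}dz$. From $z^{-2n}=J^2+\dot v(E-\dot z)$,

$$A=A_0+J\Delta x+Et-\int\dot v\,dz-\int_\epsilon^1z^{-n}dz .\tag{17}$$

The vacuum part obeys $0\le A_0\le K\log(2+z_t)$. Since $\dot v=z^{-n}+O(1)$ near the boundary, the last two terms together are at least $-K$. For $J\le1-\eta$ they are $O(1)$, and by (16) we may replace $E$ by $E_J$. A static surface has $J-1=O(e^{-cl})$ and $A=l/2+O(1)$.

We now compare three ranges of $J$.

1. **$J\le J_0$, with $J_0$ small.** Here $\dot v\ge c$, so $\Delta x\le KJt$. For $t\le l/v_E$ this gives $\Delta x\le l/4$. The vacuum profile has $x_c=\text{const}\cdot z_t+O(1)$, so the surface is a wall, with $A=v_Et+O(\log l)$. For $t>l/v_E$, (5) gives $A\ge(1-J_0)l-K$, which exceeds the static area.

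2. **$J_0\le J\le1-\eta$.** Here $x_c\le K$, and (5) gives
$$A\ge J\,\frac l2+(1-J)v_Et+ct-K\ \ge\ \min(l/2,\,v_Et)+cl .$$

3. **$J\ge1-\eta$.** Choose $u$ with $v_E<u<v_B$. On the portion $z\ge1-\eta$, we have $z=1+O(\eta)$, and $\dot v$ starts at $O(\sqrt\eta)$. Equation (7) prevents $\dot v$ from exceeding $1/v_B+O(\eta)$, so $dv/dx\le1/u$ for small $\eta$. The remaining portion takes a bounded time. A shell-crossing surface thus needs $t\le l/2u+K$, and it has $A\ge(1-\eta)l/2-K\ge v_Et+cl$. The same estimate shows that the static surface fits into $v\ge0$ once $t\ge l/2u+K$.

It remains to show that a wall exists for each $t\le l/v_E$. Consider the rectangle $c\le z_c\le K$, $l/K\le z_t\le Kl$. Set the return time equal to $\infty$ for trajectories that do not return. It is continuous on the rectangle, because returning is an open condition, and $z\le K$, $\dot v\ge c$ make a bound on the return time a closed condition. It is below $1$ on one $z_c$ side and infinite on the other.

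Extend $\Delta x$ continuously from the set where the return time is at most $t+1$, keeping $0\le\Delta x\le K$. Then $x_c+\Delta x-l/2$ has opposite signs on the two $z_t$ sides. The Poincaré–Miranda theorem gives a surface with the prescribed $l$ and $t$.

Thus $\min(l/2,v_Et)$ is attained, up to $O(\log l)$, by a wall or a static surface. Ranges 2 and 3 contain no shell-crossing minimizer, and the claim follows.

### 3.2 The Evolution of Subregion Complexity

**Result 1.** *Let $Q$ be subextremal, and nonzero if $d=2$. While $\gamma_{\mathcal A}$ is a wall, and in particular for $z_h\le t<t_s-K\log l$,*

$$C=\frac l2\,\mathcal V(t)+O(t).\tag{18}$$

*For $d\ge3$, more precisely,*

$$\boxed{\,C=\frac l2\,\mathcal V(t)-\sigma t+O(\log l),\qquad \sigma=\int_{z_V}^{z_m}\sqrt{\frac{\Gamma^2}{|h|}-\frac1{z^{2d}}}\;dz.\,}\tag{19}$$

*When $\gamma_{\mathcal A}$ is static, $C$ is constant and $O(l)$. The complexity therefore jumps at $t=t_s+O(\log l)$, from its maximum*

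$$C_{\max}=\frac{\Gamma\,l^2}{4v_E}+O(l\log l).\tag{20}$$

The static case is immediate. The condition $Z_v\le-h/2$ keeps every competitor outside the horizon. Inequality (10) with $\mu_0$ then shows that the slice of constant static time is maximal, and its subtracted volume is $O(l)$.

#### 3.2.1 The leading term

The upper bound in (18) is (12), with $z_s$ fixed by (13).

For the lower bound, fix an interval $I=[z_1,z_2]$ in the trapped region, with $z_V$ and $z_m$ in its interior and $g(z_1)<2$. By (16), both $\bar z$ and $\tilde z$ lie above $z_1$ for $v\le t-K$, and below $z_2$ for $v\ge K$.

A future-directed causal curve obeys $dz/dv\ge-h/2$, which is at least $c$ on $I$. It cannot cross $I$ toward smaller $z$, and it spends a bounded time in $I$. So a causal curve joining $\bar z$ and $\tilde z$ has $\Delta v\le K$ in the region $v\ge0$. Either it stays in $I$, or it starts after $t-K$, or it ends before $K$.

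Such a curve also stays in $z\le K$ there. Without an inner horizon, $z$ only increases inside the black brane. With one, the curve lies to the past of the outgoing ray from $(v,z)=(0,K)$, and this ray stays in $z\le K$. The Cauchy–Schwarz inequality now gives $\tau\le K$.

In the vacuum region, $\tau$ and $|\Delta z|$ are bounded by the change of $v+z$, which is at most $K$.

For a wall, (15) therefore gives

$$\frac l2-x_*\le K\quad(v\ge0),\qquad \frac l2-x_*\le K+\frac{Kz^d}{l^n}\quad(v<0).$$

The volume of $\mathcal S$ lost after the shell is $O(t)$. Before the shell it is at most $K\int_c^\infty z^{-d}\min(l,1+z^d/l^n)\,dz=O(1)$. This proves (18).

#### 3.2.2 The edge term

Let $d\ge3$, $v_1=K\log l$ and $v_2=t-K\log l$. If $t=O(\log l)$, then (19) follows from (18), so assume $v_1<v_2$. By (16), for large $K$ we have on $[v_1,v_2]$, and within any bounded distance of it,

$$\bar z=z_V+O(l^{-2}),\qquad \tilde z=z_m+O(l^{-2}),\qquad \tilde x=l/2-O(1/l).\tag{21}$$

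**Upper bound.** Let $\hat\mu=\Gamma/|h|$ on $I$, and $\hat\mu=\mu_{P'}$ outside $I$, with $P'$ slightly below $\Gamma$. The first term of (10) becomes $\Gamma-W$, where

$$W=\frac{\Gamma^2-|h|z^{-2d}}{2\Gamma}\ \text{ on }I,\qquad W=\Gamma-P'\ \text{ outside }I .$$

Define

$$D=\int_{z_V}^z(\mu_\Gamma-\hat\mu)\,dz,\qquad \Phi=\left|\int_{z_V}^z\sqrt{2\hat\mu W}\,dz\right|,$$

with $\Phi$ continued as a constant beyond each end of $I$. Both functions are bounded and are $O((z-z_V)^2)$, so $|D|,\Phi\le KW$. Also $\Phi(z_m)=\sigma$.

Average the inequalities (10) for $\mu_\Gamma$ and $\hat\mu$ with weights $1-\chi(v)$ and $\chi(v)$:

$$\mathcal L\le\Gamma+\partial_vw(Z)+\chi\left[\partial_vD(Z)-\tfrac12\hat\mu Z_x^2-W\right].\tag{22}$$

We choose $\chi=\min(1,e^{a(v-v_1)},e^{a(v_2-v)})$, with $a$ so small that $a|D|\le W$. We take $K$ in $v_1,v_2$ large enough that $\chi\le1/l$ at $v=0$ and $v=t$.

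The first two terms of (22) give (12) with $P=\Gamma$. Integrate $\chi\,\partial_vD$ by parts. The boundary terms are $O(1)$, because $\chi\le1/l$ at the two ends and $\Delta x\le K$. The term $-\chi'D$ is absorbed by $-\chi W$ outside $[v_1,v_2]$, and it vanishes inside.

Inside $[v_1,v_2]$, set $\beta=(1-K/l)\,2x/l$. Then

$$\tfrac12\hat\mu Z_x^2+W\ \ge\ \beta\,\partial_x\Phi(Z)+(1-\beta^2)W\ \ge\ \partial_x\big(\beta\,\Phi(Z)\big).$$

By (21), the integral of the right side over $x$ is $2\sigma+O(1/l)$. Hence $2C\le l(\Gamma t+\mathcal V_0)-2\sigma t+O(\log l)$, which is the upper bound in (19).

**Lower bound.** Let $\varphi$ solve

$$\varphi'^2=|h|\left(1-\frac{|h|\varphi^{-2d}}{\Gamma^2}\right),\qquad\varphi(0)=z_m,$$

where $h=h(\varphi)$ and $\varphi$ decreases exponentially to $z_V$. Define a patch $\mathcal P$ by

$$Z=\varphi(l/2-|x|),\qquad v_1\le v\le v_2,\qquad |x|\le l/2-K/l .$$

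In the trapped region, causal curves obey $|dx|\le dz/\sqrt{|h|}$, whereas $\varphi'^2\le(1-c)|h|$. Together with (21) and the bound $\Delta v\le K$, this shows that $\mathcal B=\mathcal B_0\cup\mathcal P$ is achronal.

On $\mathcal P$ we have $\mathcal L=|h|\varphi^{-2d}/\Gamma$. Changing variable from $x$ to $\varphi$ gives

$$\mathrm{Vol}(\mathcal P)=(v_2-v_1)(\Gamma l-2\sigma)+O(1).$$

The patch replaces a portion of $\mathcal S$ of volume $(v_2-v_1)\Gamma l+O(1)$. By Section 3.2.1, the rest of $\mathcal S$ loses $O(\log l)$ to $\mathcal B_0$.

It also loses only $O(\log l)$ to $\mathcal P$. Within $K\log l$ of the edges, the affected range of $v$ is bounded. Elsewhere both surfaces lie at $z_V+O(l^{-2})$, so the affected range is $O(l^{-2})$. This completes the proof of (19).

The $x$-independent ansatz holds the whole slice at $z_m$. It replaces $\Gamma$ by the strictly smaller $\sqrt{|h(z_m)|}/z_m^d$. For $Q=0$ the ratio is $\sqrt{d(d-2)}/(d-1)$, the factor reported in [5]. That factor is therefore an artifact of the ansatz.

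### 3.3 Dependence on the parameter $b$ and the charge $Q$

Let $d\ge3$ and $Q>0$, fix $M$, and restore $z_h$. Raising $Q$ or lowering $b$ increases $\rho$. So $\delta N=-\nu(z)$, with $\nu$ positive and increasing. With subscripts for the point of evaluation, (4) gives

$$\delta\log\Gamma=-\frac{\nu_V}{2N_V},\qquad \delta\log v_E=\frac{n\,\nu_h}{z_hN_h'}-\frac{\nu_m}{2N_m}.\tag{23}$$

The second function in (3) is nonincreasing, so $z_hN_h'\ge2nN_m$. Both variations are therefore negative. **Raising $Q$ or lowering $b$ strictly reduces the leading growth rate and strictly lengthens the linear stage.**

For a variation of $Q$,

$$\partial_Q\rho=\frac{2(d-2)Qz^{d-3}}{\sqrt{1+\kappa^2z^{2n}}},$$

so $\nu/z^{d-2}$ is nonincreasing. Since $N/z^{d-2}$ is largest at $z_m>z_V$, we obtain $\nu_m/N_m\le\nu_V/N_V$. Then (23) gives $\delta\log(\Gamma/v_E)<0$. **For every $b$, the limit of $C_{\max}/l^2$ strictly decreases with the charge.**

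This limit does not vanish as the charge becomes extremal. From (4),

$$\frac{1}{z_h^nz_m}\le\frac\Gamma{v_E}\le\frac1{z_h^nz_V},$$

so it tends to $1/(4z_h^d)$. For $d=3$, $M=1$ and $b=0$, it falls from $2^{-5/3}/\sqrt3\approx0.18$ to $1/16$.

### 3.4 The three-dimensional case

For $Q\ne0$, Result 1 applies. With $M=1$ and $Q^2<2$ one finds

$$z_m^2=\frac2{Q^2},\qquad v_E^2=1-\frac{Q^2}2\left(1+\log\frac2{Q^2}\right).$$

Any nonzero charge thus produces linear growth and a jump once the strip is wide enough. The neutral case is different.

**Result 2.** *For $d=2$, $Q=0$ and $z_h\le t<l/2$,*

$$\boxed{\,C=\frac M4\,(t-T)_+\,(l-t-T)+O(l\log l),\qquad T=\frac{z_h}2\left(\log\frac{z_h}{l/2-t}\right)_+,\,}\tag{24}$$

*where $a_+=\max(a,0)$.*

For $t\ge l/2$ it is known that $C=0$ [7].

**The geodesic.** We rewrite the solution of [16]. In BTZ, the embedding coordinates $e^{\pm v}(1\pm z)/z$ are linear combinations of $e^{\pm x}/z$ along a geodesic. With $\xi=x-x_c$, the conditions (8) give

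$$e^{\pm v}(1\pm z)=(1\pm z_c)\cosh\xi+x_c\left(1\pm\frac{z_c}2\right)\sinh\xi .\tag{25}$$

Let the boundary be at $\xi=s$, and put $\theta=t-s$. Then

$$x_c=\frac{\cosh t-\cosh s}{\sinh s},\qquad z_c=\frac{2\sinh t}{\cosh t+\cosh s},$$

$$\frac l2-t=\coth s\,(\cosh\theta-1)+\sinh\theta-\theta .\tag{26}$$

Equation (26) has one solution $0<\theta<t$. Since $z_c<2$ and $z\le z_t\le l$, the upper sign in (25) gives $v=\xi+O(\log l)$. Hence

$$\tilde x(v)=\frac l2-t+v+O(\log l).\tag{27}$$

For $t=O(\log l)$, the claim follows from (12) and the near-boundary lower bound. So assume $t\ge K\log l$.

By (26), $\min(\theta,1)$ lies between constant multiples of $e^{-T}$. Also

$$z_c-1=\tanh\frac{t+s}2\,\tanh\frac\theta2-\frac{2e^{-t}}{\cosh t+\cosh s}.$$

So $z_c-1\le Ke^{-T}$, and $z_c-1\ge ce^{-T}$ when $T\le t$.

Outgoing rays are labelled by $U=e^{-v}(z-1)/(z+1)$, which decreases with $v$ along spacelike curves. The lower sign in (25) can be written as

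$$(1+z)\,U=\frac{(z_c-1)\sinh(s-\xi)-e^{-t}\sinh\xi}{\sinh s}.$$

Along the geodesic, therefore,

$$U\le l^Ke^{-v-T}\quad\text{for all }v\ge0,\tag{28}$$

$$U\ge l^{-K}e^{-v-T}\quad\text{for }T\le t\text{ and }0\le v\le t-T/2-K\log l.\tag{29}$$

**Upper bound.** Here $P=\Gamma=1/2$. Inserting (27) in (12) gives $C\le\frac14t(l-t)+O(l\log l)$. This suffices when $T=O(\log l)$.

Otherwise $l/2-t<1$ and $x_c\le K$, so the range $|x|\le x_c$ contributes $O(l)$. At any other $x$, a competitor leaves the geodesic at $v=|x|+O(\log l)$. By (28) and the monotonicity of $U$, it has $Z-1\le Kl^{-3}$ until $v=|x|+T-K\log l$.

On this first part $\mu_{1/l}$ is defined, so we apply (10) with $P=1/l$. Afterwards we use $P=1/2$. Both primitives $w$ equal $1/z+O(1)$ for $z\le1+Kl^{-3}$. Hence

$$\int\mathcal L\,dv\le\frac1\epsilon+\frac12(t-|x|-T)_++O(\log l).$$

Integrating over $x$ gives $C\le\frac14(t-T)_+^2+O(l\log l)$. This is the upper bound in (24), since $l-t=t+O(1)$.

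**Lower bound.** The slice $\mathcal S$ is $\bar z=\sqrt2\tanh((t-v)/\sqrt2)$, and on it $\mathcal L=\bar z^{-2}\ge1/2$. Take a point $q$ on it with $T+K\log l\le v\le t-K$. There $U\le e^{-v}$ and $q$ is inside the horizon. By (29), every point $q'$ of the geodesic that is causally related to $q$ has $v'\ge v-T-K\log l$.

If $q'$ is inside the horizon, then $\tau\le\int dz/\sqrt{z^2-1}\le\log2l$. If it is outside, then $v'\ge t-T/2-K\log l$ by (29). The exterior part of the causal curve then adds at most $\int(dv+dz)\le t-v'+1$ to $\tau$.

In both cases, (15) and (27) give

$$x_*\ge\frac l2-t+v-T-K\log l .$$

The region near the boundary contributes $l/\epsilon-O(l)$ to the volume. Therefore, for $T\le t$,

$$2C\ge\int_T^t\left(\frac l2-t+v-T\right)dv-O(l\log l)=\frac12(t-T)(l-t-T)-O(l\log l).$$

For $T>t$ the near-boundary region alone suffices. This proves (24).

**Consequences.** At fixed $t/l<1/2$, the neutral complexity is the parabola $\frac M4t(l-t)$. Its maximum is $Ml^2/16$ at leading order, so the lower bound on the maximum found in [7] is sharp.

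The collapse is resolved by setting $l/2-t=z_he^{-\alpha l/z_h}$ with $\alpha\ge0$:

$$\lim_{l\to\infty}\frac{C}{l^2}=\frac M{16}(1-\alpha)_+^2 .\tag{30}$$

The HRT surface moves continuously, yet the whole drop occurs in an exponentially short time. The ansatz gives a volume proportional to $l^2(l/2-t)^{1/4}$ in this regime [7], which is not a valid approximation at large $l$.

Finally, taking $Q\to0$ in (20) gives $Ml^2/8$, twice the neutral maximum. The limits $Q\to0$ and $l\to\infty$ do not commute. This parallels the degeneracy of the entanglement membrane in two-dimensional CFTs, which a relevant deformation removes [17].

## 4 Conclusions and discussions

We have bounded the maximal volume of a wide strip from both sides, and the bounds agree. For every subextremal charge, the linear stage of a sufficiently wide strip is present and lasts until $l/2v_E$. This answers the question of [4]. Per unit width, the subregion and global volumes agree as $l\to\infty$ at every fixed $t\ge z_h$. For $d\ge3$, the finite width lowers the slope by $\sigma$. In three bulk dimensions it is the neutral quench whose growth is not linear on the scale $t\sim l$, and its continuous saturation is exponentially sharp.

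Our estimates hold at fixed charge. The constants are not uniform near extremality, or as $Q\to0$ in $d=2$, so the results do not conflict with the moderate widths studied in [4]. We have also taken the metric (1) literally beyond the inner horizon, which the surfaces visit near the shell when the charge is close to extremal. It would be interesting to extend the bounds to shells of finite thickness and to other shapes. We expect the leading term there to be $\Gamma$ times the spacetime volume enclosed by the entanglement membrane, but we have not proved this.
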